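\documentclass[a4paper,fleqn,12pt]{article}
\usepackage[textwidth=16.9cm,hmarginratio=1:1,vmargin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mE}{\mathscr{E}}
\newcommand{\mI}{\mathscr{I}}
\newcommand{\mP}{\mathscr{P}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{$L^2$-regularity of minimizers of anisotropic interaction functionals: a short proof by the heat flow}
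\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bullion-Gauthier and Xiao recently proved that the minimizer of
\[
\nu\mapsto \mE(\nu)=\int_{\R^N}\int_{\R^N}W(x-y)\dd\nu(y)\dd\nu(x)+\int_{\R^N}V\dd\nu
\]
has a square integrable density when $W$ is an anisotropic kernel of Coulomb type and the confinement $V$ is continuous and locally $H^2$. We give a short proof of their theorem, under the same assumptions. It consists of differentiating the energy along the heat flow issued from the minimizer, and it uses neither the Euler--Lagrange conditions nor variational inequalities.
\end{abstract}

\section{Introduction}

\noindent\textit{Setting and main result.}
Let $N\ge3$, and let $\mP$ be the set of Borel probability measures on $\R^N$. For $\nu\in\mP$, set
\begin{equation}\label{functional}
\mI(\nu)\coloneqq\int_{\R^N}\int_{\R^N}W(x-y)\dd\nu(y)\dd\nu(x),\qquad
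\mE(\nu)\coloneqq\mI(\nu)+\int_{\R^N}V\dd\nu .
\end{equation}
Our hypotheses are those of Bullion-Gauthier and Xiao~\cite{BX}. The confinement satisfies
\begin{equation}\label{HV}\tag{HV}
V\in C^0(\R^N)\cap H^2\loc(\R^N),\qquad V\ge0,\qquad V(x)\to\infty\ \text{as}\ |x|\to\infty .
\end{equation}
The kernel, with the usual convention $W(0)=\infty$, is given by
\begin{equation}\label{HW}\tag{HW}
W(x)=\frac{\Psi(x/|x|)}{|x|^{N-2}},\qquad \Psi\in C(\mathbb S^{N-1})\ \text{even},\qquad \Psi>0,
\end{equation}
and its Fourier transform, as a tempered distribution, is the function
\begin{equation}\label{HFW}\tag{HFW}
\widehat W(\xi)=\frac{m(\xi/|\xi|)}{|\xi|^2},\qquad m\ \text{measurable},\qquad 0<m_0\le m\le m_1<\infty .
\end{equation}
Our normalization is $\widehat\nu(\xi)=\int e^{-ix\cdot\xi}\dd\nu(x)$. The model case is $W(x)=|x|^{2-N}+\alpha x_1^2|x|^{-N}$ with $-1<\alpha<N-2$, studied by Carrillo \textit{et al.}~\cite{CMMRSV}.

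These hypotheses imply that $\mE$ has exactly one minimizer in $\mP$; the standard argument is recalled in Appendix~\ref{app}. The purpose of this note is to give a short proof of the following result, which is \cite[Theorem 1.1]{BX}.

\begin{theorem}\label{main}
Under \eqref{HV}, \eqref{HW}, and \eqref{HFW}, the minimizer $\mu$ of $\mE$ has a density in $L^2(\R^N)$.
\end{theorem}

\noindent\textit{Motivation and previous results.}
For constant $\Psi$, the measure $\mu$ is the equilibrium measure of classical potential theory, which governs the large-scale behavior of Coulomb gases (see Serfaty~\cite{Serfaty}). Its potential $W*\mu$ then solves an obstacle problem for the Laplacian. Carrillo, Delgadino, and Mellet~\cite{CDM} used this fact to prove that minimizers have bounded density when the data are sufficiently regular.

\smallskip
Much of the recent work on anisotropic kernels stems from the study of a planar dislocation energy by Mora, Rondi, and Scardia~\cite{MRS}, and concerns quadratic confinement. In that case the minimizer can often be computed. For instance, for $N=3$ and sufficiently smooth $\Psi$, it is uniform on an ellipsoid if $m>0$, while it may be singular if $m$ is allowed to vanish; see Mateu \textit{et al.}~\cite{MMRSV}.

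\smallskip
No such formula is available for a general $V$, and $W*\mu$ need not be superharmonic. Bullion-Gauthier and Xiao~\cite{BX} nevertheless carry out the obstacle problem approach. From the Euler--Lagrange conditions they deduce that $W*\mu$ is bounded and continuous $\mu$-a.e., and this leads them to a nonlocal variational inequality. They then penalize the inequality, prove uniform second order estimates for the penalized problems, and pass to the limit by monotonicity.

\smallskip
\noindent\textit{Comments on the proof of Theorem \ref{main}.}
We work with $\mu$ itself rather than with its potential. Let $\mu_t$ be the solution of the heat equation with initial datum $\mu$. Formally,
\begin{equation}\label{formal}
\frac{\mathrm d}{\mathrm dt}\mE(\mu_t)\le-2m_0\norm{\mu_t}_{L^2}^2+\int_{\R^N}(\Delta V)\,\mu_t\dd x .
\end{equation}
The first term on the right is quadratic in $\mu_t$, and the second is linear. If $\mu$ were not in $L^2$, the first would dominate for small $t$, and the heat flow would lower the energy of a minimizer. Two points need justification: $V$ may grow so fast that $\mE(\mu_t)=\infty$, and $\mI(\mu_t)$ must tend to $\mI(\mu)$ as $t\to0$. Each is settled by a short lemma.

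\smallskip
Perturbing a minimizer along an auxiliary flow is a known device. It underlies the flow interchange technique of Matthes, McCann, and Savar\'e~\cite{MMS}, and an older relative is the use of resolvents by Brezis and Stampacchia~\cite{BS} in the regularity theory of variational inequalities. Lisini, Mainini, and Segatti~\cite{LMS} applied the heat flow to Riesz energies in order to obtain Sobolev bounds for the steps of a minimizing movement scheme. The closest result of this type that we know is due to Carrillo, Guimar\~aes, Padilla-Garza, and Shu~\cite[Theorem 1(i)]{CGPS}. It gives such bounds for smooth anisotropic kernels more singular than the Coulomb one, with a $C^2$ confinement of quadratic growth whose Laplacian is bounded above. Our contribution is to observe that this device, combined with a truncation of $V$ and the Cauchy--Schwarz inequality, proves Theorem~\ref{main} in full. No result of the works cited above is used in the proof.

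\smallskip
Section~\ref{sec aux} contains the two lemmas, and Section~\ref{sec reg} the proof of Theorem~\ref{main}.

\section{Two auxiliary results}\label{sec aux}

From now on, integrals are over $\R^N$ unless otherwise indicated. Let $\lambda\coloneqq\inf_{\mP}\mE\ge0$. This number is finite, since the uniform measure on a ball has finite energy. Set
\[
L\coloneqq2\lambda+1,\qquad K\coloneqq\{V\le L\}.
\]
By \eqref{HV}, $K$ is compact. Fix $\chi\in C^\infty_{\mathrm c}(\R^N;[0,1])$ equal to $1$ near $K$, and define
\[
f\coloneqq\chi\,(V-L),\qquad U\coloneqq L+f,\qquad \mE_U(\nu)\coloneqq\mI(\nu)+\int U\dd\nu .
\]
Then $f$ is continuous, has compact support, and belongs to $H^2(\R^N)$. The first lemma allows us to replace $V$ with $U$. Its proof is a variant of the classical argument for the compactness of the support (see, e.g., Saff and Totik~\cite[Theorem I.1.3]{ST}).

\begin{lemma}\label{trunc}
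Every minimizer of $\mE$ is supported in $K$ and minimizes $\mE_U$ on $\mP$.
\end{lemma}

\begin{proof}
Let $Z$ stand for either $V$ or $U$. In both cases, $Z=V$ on $K$ and $Z\ge L$ outside $K$. Given $\nu\in\mP$, set $a\coloneqq\nu(K)$ and write $\nu|_K=a\nu'$ with $\nu'\in\mP$ (any $\nu'$ of finite energy will do if $a=0$). Since $W,V\ge0$ and $a\ge a^2$,
\begin{align*}
\mI(\nu)+\int Z\dd\nu&\ge a^2\mI(\nu')+a\int V\dd\nu'+L(1-a)\\
&\ge a^2\lambda+(2\lambda+1)(1-a)=\lambda+\lambda(1-a)^2+(1-a).
\end{align*}
The choice $Z=V$ shows that a minimizer $\mu$ of $\mE$ satisfies $\mu(K)=1$, whence $\mE_U(\mu)=\mE(\mu)=\lambda$. The choice $Z=U$ shows that $\mE_U\ge\lambda$ on $\mP$.
\end{proof}

Let $G_t(x)\coloneqq(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$ be the heat kernel, so that $\widehat{G_t}(\xi)=e^{-t|\xi|^2}$. The second lemma is the well-known Fourier representation of the energy. We follow the usual regularization argument (see, e.g., \cite[Appendix A]{BX} or Shu~\cite[Section 3]{Shu}), with a Gaussian as mollifier.

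\begin{lemma}\label{fourier}
For every $\nu\in\mP$, the following equality holds in $[0,\infty]$:
\[
\mI(\nu)=\frac1{(2\pi)^N}\int\widehat W(\xi)\,|\widehat\nu(\xi)|^2\dd\xi .
\]
\end{lemma}

\begin{proof}
As $G_t$ is a Schwartz function, $W*G_t(z)=(2\pi)^{-N}\int\widehat W(\xi)e^{-t|\xi|^2}e^{iz\cdot\xi}\dd\xi$ for every $z$. This integral converges absolutely, by \eqref{HFW} and since $N\ge3$. Fubini's theorem therefore gives
\begin{equation}\label{smooth}
\iint(W*G_t)(x-y)\dd\nu(y)\dd\nu(x)=\frac1{(2\pi)^N}\int\widehat W(\xi)\,e^{-t|\xi|^2}|\widehat\nu(\xi)|^2\dd\xi .
\end{equation}
Let $t\downarrow0$. Monotone convergence applies on the right. On the left, $W*G_t\to W$ at every point, because $W\colon\R^N\to(0,\infty]$ is continuous and belongs to $L^1+L^\infty$. Moreover, $E(x)\coloneqq|x|^{2-N}$ equals $c_N\int_0^\infty G_r(x)\dd r$ for some $c_N>0$ (substitute $r=|x|^2\rho$). Hence $E*G_t=c_N\int_t^\infty G_r\dd r\le E$, and \eqref{HW} yields
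\begin{equation}\label{dom}
0\le W*G_t\le(\max\Psi)\,E\le\frac{\max\Psi}{\min\Psi}\,W .
\end{equation}
Thus the left-hand side of \eqref{smooth} tends to $\mI(\nu)$, by dominated convergence if $\mI(\nu)<\infty$ and by Fatou's lemma otherwise.
\end{proof}

\section{Regularity of the minimizer}\label{sec reg}

Let $\mu$ be a minimizer of $\mE$. Set $\mu_0\coloneqq\mu$ and $\mu_t\coloneqq G_t*\mu$ for $t>0$. For $t>0$, $\mu_t$ is a smooth probability density in $L^2$, and it solves $\partial_t\mu_t=\Delta\mu_t$. The rigorous form of \eqref{formal} is as follows.

\begin{lemma}\label{dissip}
The function $\varphi(t)\coloneqq\mE_U(\mu_t)$ is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$, with
\[
\varphi'(t)\le-2m_0\norm{\mu_t}_{L^2}^2+\int(\Delta f)\,\mu_t\dd x,\qquad\forall\,t>0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} granted Lemma \ref{dissip}]
By Lemma~\ref{trunc}, $\varphi(1/k)\ge\varphi(0)$ for every integer $k\ge1$. The mean value theorem provides $t_k\in(0,1/k)$ such that $\varphi'(t_k)\ge0$. Hence
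\begin{equation}\label{key}
2m_0\norm{\mu_{t_k}}_{L^2}^2\le\int(\Delta f)\,\mu_{t_k}\dd x\le\norm{\Delta f}_{L^2}\norm{\mu_{t_k}}_{L^2}.
\end{equation}
The sequence $(\mu_{t_k})$ is thus bounded in $L^2$. Since it converges to $\mu$ in the sense of distributions, $\mu\in L^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dissip}]
By Lemma~\ref{fourier} and \eqref{HFW}, for every $t\ge0$,
\[
\varphi(t)=\frac1{(2\pi)^N}\int\frac{m(\xi/|\xi|)}{|\xi|^2}\,e^{-2t|\xi|^2}|\widehat\mu(\xi)|^2\dd\xi+\int f\dd\mu_t+L .
\]
The first term is continuous at $t=0$ by monotone convergence. So is the second, because $\int f\dd\mu_t=\int G_t*f\dd\mu$ and $G_t*f\to f$ uniformly. For $t>0$ we may differentiate under both integrals, since $m$ and $\widehat\mu$ are bounded and $f$ is continuous with compact support. We obtain
\[
\varphi'(t)=-\frac2{(2\pi)^N}\int m(\xi/|\xi|)\,|\widehat{\mu_t}(\xi)|^2\dd\xi+\int f\,\Delta\mu_t\dd x .
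\]
By Plancherel's theorem, the first term is at most $-2m_0\norm{\mu_t}_{L^2}^2$. The second equals $\int(\Delta f)\,\mu_t\dd x$, as $f\in H^2$ has compact support.
\end{proof}

\begin{remark}
The proof also gives a sharp bound. Now that $\mu\in L^2$, we have $\mu_{t_k}\to\mu$ in $L^2$, and we may pass to the limit in the first inequality of \eqref{key}. Since $\Delta f=\Delta V$ a.e.\ on $K\supset\supp\mu$, we find that $2m_0\norm{\mu}_{L^2}^2\le\int(\Delta V)\,\mu\dd x$. Therefore
\[
\norm{\mu}_{L^2}\le\frac1{2m_0}\norm{(\Delta V)^+}_{L^2(\supp\mu)} .
\]
Equality holds for $W(x)=|x|^{2-N}$ and $V(x)=|x|^2$, with $m_0=m=N(N-2)|B_1|$. In this classical case, $\mu$ has constant density $N/m_0$ on a ball.
\end{remark}

\noindent\textit{Conclusions and further perspectives.}
The same argument covers the fractional kernels about which a question is raised in \cite{BX}. Let $0<s<1$. Replace the exponent $N-2$ with $N-2s$ in \eqref{HW}, $|\xi|^2$ with $|\xi|^{2s}$ in \eqref{HFW}, and $H^2\loc$ with $H^{1+s}\loc$ in \eqref{HV}. Then $\mu\in H^{1-s}(\R^N)$.

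Indeed, only two steps change. First, in place of \eqref{dom} we need $W*G_t\le CW$. By scaling, it suffices to take $t=1$. The function $W*G_1$ is bounded, and it is $O(|x|^{2s-N})$ at infinity, as one sees by splitting $\int W(x-y)G_1(y)\dd y$ at $|y|=|x|/2$. Second, with $\norm{g}_{\dot H^r}^2\coloneqq(2\pi)^{-N}\int|\xi|^{2r}|\widehat g|^2\dd\xi$, the computation of $\varphi'$ and the Cauchy--Schwarz inequality in Fourier space give
\[
\varphi'(t)\le-2m_0\norm{\mu_t}_{\dot H^{1-s}}^2+\norm{f}_{\dot H^{1+s}}\norm{\mu_t}_{\dot H^{1-s}} .
\]
As before, $\norm{\mu_{t_k}}_{\dot H^{1-s}}$ is bounded. By Fatou's lemma, $|\xi|^{1-s}\widehat\mu\in L^2$, and the claim follows since $|\widehat\mu|\le1$.

Our proof depends on Plancherel's theorem. It does not answer the question, also asked in \cite{BX}, whether $V\in W^{2,p}\loc$ implies $\mu\in L^p$ for $p\neq2$.

\appendix
\section{Appendix. Existence and uniqueness of a minimizer}\label{app}

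The following fact is standard (compare \cite[Proposition A.1]{BX}). We include its proof to keep the note self-contained.

\begin{proposition}
Under \eqref{HV}, \eqref{HW}, and \eqref{HFW}, $\mE$ has exactly one minimizer in $\mP$.
\end{proposition}

\begin{proof}
\textit{Existence.} Let $(\nu_n)$ be a minimizing sequence. The integrals $\int V\dd\nu_n$ are bounded and $V$ is coercive, so $(\nu_n)$ is tight. By Prokhorov's theorem, a subsequence converges narrowly to some $\mu\in\mP$, and then $\nu_n\otimes\nu_n\to\mu\otimes\mu$ narrowly along this subsequence. For every $k$, the functions $\min(W,k)$ and $\min(V,k)$ are bounded and continuous, so that
\[
\iint\min(W(x-y),k)\dd\mu(y)\dd\mu(x)+\int\min(V,k)\dd\mu\le\lim_n\mE(\nu_n)=\lambda .
\]
Letting $k\to\infty$ gives $\mE(\mu)\le\lambda$.

\smallskip
\noindent\textit{Uniqueness.} If $\mu$ and $\nu$ are minimizers, Lemma~\ref{fourier} and the parallelogram identity give
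\[
\lambda\le\mE\Big(\frac{\mu+\nu}2\Big)=\lambda-\frac1{4(2\pi)^N}\int\widehat W\,|\widehat\mu-\widehat\nu|^2\dd\xi .
\]
Since $\widehat W>0$, we have $\widehat\mu=\widehat\nu$ a.e., and thus $\mu=\nu$.
\end{proof}

\end{document}
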